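# Scattering from unbounded deformations of a semitransparent cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Schrödinger operator $A_\Sigma=-\Delta+\alpha\,\delta_\Sigma$ in $L^2(\mathbb R^n)$, with $n\geqslant2$ and $0<\alpha\leqslant+\infty$. The surface $\Sigma$ is obtained from an arbitrary, possibly singular, conical hypersurface by a deformation which may grow like $|x|^\gamma$, $\gamma<1$. We prove that $A_\Sigma$ has no singular continuous spectrum, that the wave operators relative to the free Laplacian exist, and that they are asymptotically complete whenever $\gamma<1/2$. The exponent $1/2$ is sharp. If $\Sigma$ is the graph of $|x_\parallel|^\gamma$ with $1/2<\gamma<1$, then for every $\alpha$ there are infinitely many additional scattering channels. They consist of whispering gallery waves which follow the surface forever, although the surface is repulsive and, for finite $\alpha$, penetrable.

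*Keywords:* Scattering theory, $\delta$-interactions on unbounded hypersurfaces, asymptotic completeness, whispering gallery waves.

## 1. Introduction

The subject of this paper is the long-time dynamics generated in $L^2(\mathbb R^n)$, $n\geqslant 2$, by
$$A_\Sigma=-\Delta+\alpha\,\delta_\Sigma,\qquad 0<\alpha\leqslant+\infty, \tag{1.1}$$
where $\alpha=+\infty$ stands for the Dirichlet condition on $\Sigma$. We assume that, outside a ball,
$$\Sigma=\{x+\phi(x)\mid x\in\mathcal K\},\qquad |\partial^\beta\phi(x)|\leqslant C\langle x\rangle^{\gamma-|\beta|}\quad(|\beta|\leqslant3),\qquad 0<\gamma<1, \tag{1.2}$$
where $\mathcal K$ is a cone. Neither $\mathcal K$ nor the bounded part of $\Sigma$ needs to be smooth (see Subsection 2.1). Planes, broken planes, star graphs, polyhedral complexes and cones over Lipschitz hypersurfaces of the sphere are all allowed.

Scattering for (1.1) is well understood when $\Sigma$ is compact [14]. For unbounded surfaces, Exner and Kondej [9] treated a locally deformed line. Cacciapuoti, Fermi and Posilicano [4] proved asymptotic completeness for the couple $(A_F,A_0)$, where $A_0$ corresponds to a plane in $\mathbb R^3$ and $A_F$ to the graph of a compactly supported Lipschitz function $F$. See also [8] for the negative spectrum of an attractive curve, and [21] for a locally perturbed impedance half-space. The proof in [4] rests on separation of variables for $A_0$ and on compactness of the resolvent difference. Neither is available under (1.2). The results we know for $\delta$-interactions on curved cones, such as [2, 17], concern the location of the spectrum and the bound states.

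Two other lines of work are close to our problem. For impenetrable unbounded obstacles, completeness was proved by Constantin [5] and Il'in [12] under geometric conditions of illumination type; see also [23]. Such conditions are one-sided, whereas a semitransparent surface is seen from both sides. For potentials concentrated near a subspace, the Hilbert space splits into free states and surface states [7, 3], and it remains to decide whether the latter occur.

We determine how fast a repulsive surface can be deformed before surface states appear. Let $W_\pm$ be the wave operators for $A_\Sigma$ and the free Laplacian. They exist for every $\gamma<1$ (Proposition 6.1), even though the interaction does not vanish at infinity. Moreover $\sigma_{sc}(A_\Sigma)=\emptyset$ (Theorem 4.2). Our main results, Theorems 6.2 and 7.2, are
$$\begin{aligned}
&\operatorname{ran}W_\pm=\mathcal H_{ac}(A_\Sigma)&&\text{for every $\Sigma$ as in (1.2), if }\gamma<\tfrac12\,;\\
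&\operatorname{ran}W_\pm\neq\mathcal H_{ac}(A_\Sigma)&&\text{for }\Sigma=\{x^1=|x_\parallel|^\gamma\},\text{ if }\tfrac12<\gamma<1\,.
\end{aligned}$$
Both statements hold in every dimension and for every $\alpha\in(0,+\infty]$. The first contains the completeness theorem of [4] (Corollary 6.3). In the second, the slope and the curvature of $\Sigma$ tend to zero, and yet $A_\Sigma$ has infinitely many channels which the plane does not have. The corresponding states move in a layer of thickness $t^{(2-\gamma)/3}$ along $\Sigma$. This layer is thinner than the diffraction length $t^{1/2}$ exactly when $\gamma>1/2$.

In Section 2 we construct an expanding vector field tangent to $\Sigma$. The commutators with such fields, computed in Section 3, involve no derivatives of the normal. In Section 4 we deduce local decay by a positive commutator argument in the tradition of Lavine [13] and Mourre [16]. In Section 5 we adapt to $\Sigma$ the pseudo-conformal identity, which Ginibre and Velo [11] used for nonlinear Schrödinger equations. In Section 6 we prove that the rescaled wave function converges strongly. There we use a device of Tsutsumi and Yajima [20], together with an estimate of the mass in a thin layer around $\Sigma$.

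The new channels are constructed in Section 7, with the error estimates postponed to Appendix A. The Airy profile of whispering gallery waves is classical [1]; see [10] for its role near compact $\delta$-barriers. The idea of producing extra channels from slowly expanding bound states of a transverse operator is due to Yafaev [22, 23], who applied it to long-range potentials.

We do not treat attractive couplings or the borderline value $\gamma=1/2$. We also do not decide whether embedded eigenvalues can occur, or whether the channels of Section 7, together with their non-radial analogues, exhaust the complement of $\operatorname{ran}W_\pm$.

## 2. Notation and preliminaries

- $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2$, antilinear in the first entry. We put $p=-i\nabla$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $x=(x^1,x_\parallel)\in\mathbb R\times\mathbb R^{n-1}$.
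- $A_\varnothing=-\Delta$ is the free Laplacian, with domain $H^2(\mathbb R^n)$.
- For a real vector field $Z$ we put $(DZ)_{jk}=\partial_kZ_j$. We write $DZ\geqslant c$ if $\eta\cdot DZ\,\eta\geqslant c|\eta|^2$ for all $\eta\in\mathbb R^n$.
- $\chi:\mathbb R\to[0,1]$ is a fixed smooth function, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.
- For $t>0$, $M_t$ is the unitary operator $(M_tg)(x)=(2it)^{-n/2}e^{i|x|^2/4t}g(x/2t)$.

Direct computation gives
$$\Big(p-\frac x{2t}\Big)M_tg=\frac1{2t}M_t\,pg,\qquad (i\partial_t+\Delta)M_tg=\frac1{4t^2}M_t\Delta g. \tag{2.1}$$
If $\hat\psi$ is the unitary Fourier transform of $\psi\in L^2$, then [19, Th. IX.31]
$$\|e^{-itA_\varnothing}\psi-M_t\hat\psi\|\to0\qquad(t\to+\infty). \tag{2.2}$$

### 2.1. Walls and their deformations

Let $S$ be the $(n-1)$-dimensional Hausdorff measure. A *wall* is a non-empty, closed, countably $(n-1)$-rectifiable set $\Sigma\subset\mathbb R^n$ such that, for some $c\geqslant1$,
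$$c^{-1}r^{n-1}\leqslant S(\Sigma\cap B_r(x))\leqslant c\,r^{n-1}\qquad\text{for all }x\in\Sigma,\ r>0. \tag{2.3}$$
A wall has Lebesgue measure zero. It has a unit normal $\nu$, defined $S$-a.e. up to sign. We write $\|u\|_\Sigma^2=\int_\Sigma|u|^2dS$.

Let $\mathcal K$ be a wall which is invariant under dilations, and let $0<\gamma<1$. A wall $\Sigma$ is a *$\gamma$-deformation of $\mathcal K$* if (1.2) holds outside a ball, with $\phi\in C^3(\mathbb R^n;\mathbb R^n)$. **This is assumed throughout the paper.** It implies
$$\operatorname{dist}(x,\mathcal K)\leqslant C\langle x\rangle^\gamma\quad(x\in\Sigma),\qquad \operatorname{dist}(x,\Sigma)\leqslant C\langle x\rangle^\gamma\quad(x\in\mathcal K). \tag{2.4}$$

**Remark 2.1.** Let $F=F_\infty+f$, where $F_\infty$ and $f$ are Lipschitz on $\mathbb R^{n-1}$ and $F_\infty$ is positively homogeneous of degree one. Suppose that, for large $|x_\parallel|$, $f$ is $C^3$ and $|\partial^\beta f|\leqslant C|x_\parallel|^{\gamma-|\beta|}$ for $|\beta|\leqslant3$. Then $\pi_F=\{x^1=F(x_\parallel)\}$ is a $\gamma$-deformation of the graph of $F_\infty$. Indeed, for $N$ large one can take
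$$\phi(x)=f(x_\parallel)\,\chi\big(x^1/(N|x_\parallel|)\big)\big(1-\chi(|x_\parallel|/N)\big)\,e_1 .$$

### 2.2. Traces

The upper bound in (2.3) implies $\int_\Sigma|f|\,dS\leqslant C\int|\nabla f|\,dx$ for $f\in C_c^1(\mathbb R^n)$; see [15, Sec. 1.4]. Taking $f=|u|^2$, we find that the trace on $\Sigma$ extends to $H^1(\mathbb R^n)$ and
$$\|u\|_\Sigma^2\leqslant C\|u\|\,\|\nabla u\|. \tag{2.5}$$

**Lemma 2.2.** *For all $u\in H^1(\mathbb R^n)$, all $L>0$ and all locally bounded real vector fields $b$,*
$$\int_{\operatorname{dist}(x,\Sigma)<L}|u|^2dx\leqslant C\big(L^2\|(p-b)u\|^2+L\|u\|_\Sigma^2\big).$$

*Proof.* Put $f=|u|$, so that $|\nabla f|\leqslant|(p-b)u|$ a.e. Let $\{x_j\}$ be a maximal $L$-separated subset of $\Sigma$. The balls $B_j=B_{2L}(x_j)$ cover the layer, and the doubled balls $2B_j$ have bounded overlap.

Let $m_j$ be the mean of $f$ on $2B_j$. Poincaré's inequality, and (2.5) applied to a cut-off of $f-m_j$, give
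$$\int_{2B_j}|f-m_j|^2dx+L\int_{\Sigma\cap B_j}|f-m_j|^2dS\leqslant CL^2\int_{2B_j}|\nabla f|^2dx .$$
By the lower bound in (2.3),
$$L^nm_j^2\leqslant CL\int_{\Sigma\cap B_j}f^2\,dS+CL^2\int_{2B_j}|\nabla f|^2dx .$$
Hence $\int_{B_j}f^2dx$ obeys the same bound, and we sum over $j$. ∎

### 2.3. Tangent vector fields

A $C^2$ vector field of at most linear growth is called *tangent* if its flow leaves $\Sigma$ invariant. The product of a tangent field $Z$ and a bounded $C^2$ function is tangent, since its orbits are contained in those of $Z$.

**Lemma 2.3.** *There are a tangent field $X(x)=x+Y(x)$ and $r_0>0$ such that*
$$|\partial^\beta Y(x)|\leqslant C\langle x\rangle^{\gamma-|\beta|}\quad(|\beta|\leqslant2),\qquad DY(x)\geqslant0\quad(|x|\geqslant r_0). \tag{2.6}$$

*Proof.* Replacing $\phi$ by $(1-\chi(|x|/N))\phi$ with $N$ large, we may assume $|D\phi|\leqslant1/2$. Then $\Phi=\mathrm{id}+\phi$ is a diffeomorphism. Let $X_0=x+Y_0$ be the generator of the flow $x\mapsto\Phi(e^s\Phi^{-1}(x))$, which preserves $\Phi(\mathcal K)$. Since $Y_0(\Phi(x))=D\phi(x)\,x-\phi(x)$, the field $Y_0$ satisfies the first bound in (2.6).

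Put
$$X=\big(1-\chi(|x|/r)\big)\big(1+\Lambda\langle x\rangle^{\gamma-1}\big)X_0 ,$$
where $r$ is so large that $\Sigma$ and $\Phi(\mathcal K)$ coincide outside $B_{r/2}(0)$. This field is tangent and $Y=X-x$ satisfies the first bound in (2.6). Since $D(\langle x\rangle^{\gamma-1}x)\geqslant\gamma\langle x\rangle^{\gamma-1}$, for $|x|>2r$ we have
$$DY\geqslant(\gamma\Lambda-C)\langle x\rangle^{\gamma-1}-C\Lambda\langle x\rangle^{2\gamma-2},$$
with $C$ independent of $\Lambda$. We choose first $\Lambda$ and then $r_0$ large. ∎

## 3. The Schrödinger operator $A_\Sigma$ and its commutators

For $\alpha<+\infty$ we define $A\equiv A_\Sigma$ as the non-negative self-adjoint operator associated with the form
$$\mathfrak a[u]=\|\nabla u\|^2+\alpha\|u\|_\Sigma^2,\qquad u\in\mathcal V=H^1(\mathbb R^n),$$
which is closed by (2.5). For $\alpha=+\infty$ we take $\mathcal V=H_0^1(\mathbb R^n\setminus\Sigma)$. Then $\|u\|_\Sigma=0$ on $\mathcal V$, and all terms containing the factor $\alpha$ are to be omitted. For a bounded function $\theta\geqslant0$ we put
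$$\mathcal E(\theta,u)=\int\theta|\nabla u|^2dx+\alpha\int_\Sigma\theta|u|^2dS,\qquad \mathcal N(\theta,u)=\mathcal E(\theta,u)+\int\theta|u|^2dx .$$
We say that $\psi$ has *bounded energy* if its spectral measure has compact support. In that case $u(t)=e^{-itA}\psi$ is bounded and continuously differentiable with values in $\mathcal V$.

**Lemma 3.1.** *The following statements hold.*

*i) Let $f\in C_c^\infty(\mathbb R)$ and let $\theta$ be a real Lipschitz function, possibly unbounded. If $v,\theta v\in L^2$, then $\theta f(A)v\in L^2$ and*
$$\|[f(A),\theta]v\|_{H^1}\leqslant C_f\|\nabla\theta\|_\infty\|v\|.$$

*ii) If $\psi$ has bounded energy and $\langle x\rangle\psi\in L^2$, then $\|\langle x\rangle u(t)\|\leqslant C\langle t\rangle$. Moreover $\|Xu(t)\|^2$ is locally absolutely continuous, with*
$$\frac d{dt}\|Xu\|^2=4\operatorname{Re}\langle Xu,DX\,pu\rangle .$$

*iii) If $u_k\to0$ weakly in $L^2$ and $Au_k$ is bounded, then $\mathcal N(\theta,u_k)\to0$ for every bounded $\theta\geqslant0$ which vanishes at infinity.*

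*Proof.* For real, bounded and Lipschitz $\theta$ one has
$$\mathfrak a(u,\theta v)-\mathfrak a(\theta u,v)=\int\nabla\theta\cdot(v\nabla\bar u-\bar u\nabla v)\,dx. \tag{3.1}$$

i) By (3.1), $[A,\theta]:\mathcal V\to\mathcal V'$ has norm at most $2\|\nabla\theta\|_\infty$. Hence, for non-real $z$ in a bounded set,
$$[(A-z)^{-1},\theta]=-(A-z)^{-1}[A,\theta](A-z)^{-1}$$
maps $L^2$ into $\mathcal V$ with norm at most $C\|\nabla\theta\|_\infty|\operatorname{Im}z|^{-2}$. The Helffer–Sjöstrand formula [6, Sec. 2.2] gives the claim for bounded $\theta$. The general case follows by truncation.

ii) By (3.1), $\frac d{dt}\langle u,\theta u\rangle=2\operatorname{Re}\langle u\nabla\theta,pu\rangle$. For $\theta=\min(\langle x\rangle^2,N)$ the right-hand side is at most $4\|\theta^{1/2}u\|\,\|\nabla u\|$, which gives the first claim. For the second, take $\theta=\min(|X|^2,N)$, integrate in time and let $N\to\infty$.

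iii) The sequence is bounded in $H^1$, so it tends to zero in $L^2_{loc}$. For real $\eta\in C_c^\infty$ we get $\mathfrak a[\eta u_k]=\operatorname{Re}\langle\eta^2u_k,Au_k\rangle+\|u_k\nabla\eta\|^2\to0$. The claim follows. ∎

For a vector field $Z$ we put $\mathfrak g_Z[u]=2\operatorname{Re}\langle Zu,pu\rangle$ and
$$\mathfrak c_Z[u]=4\operatorname{Re}\langle pu,DZ\,pu\rangle+2\operatorname{Re}\int\bar u\,\nabla(\operatorname{div}Z)\cdot\nabla u\,dx+2\alpha\int_\Sigma(\nu\cdot DZ\,\nu)\,|u|^2dS. \tag{3.2}$$

**Lemma 3.2.** *Let $Z$ be tangent, with bounded first and second derivatives.*

*i) If $u$ is an eigenfunction of $A$, then $\mathfrak c_Z[u]=0$.*

*ii) If $\psi$ has bounded energy and $|Z|u(t)\in L^2$ for all $t$, then*
$$\mathfrak g_Z[u(t_2)]-\mathfrak g_Z[u(t_1)]=\int_{t_1}^{t_2}\mathfrak c_Z[u(t)]\,dt .$$

*Proof.* The fields $\chi(|x|/N)Z$ are tangent and have uniformly bounded first and second derivatives. By dominated convergence we may therefore assume that $Z$ has compact support.

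Let $\tau_s$ be the flow of $Z$ and put $U_su=(\det D\tau_s)^{1/2}\,u\circ\tau_s$. This is a unitary group in $L^2$, and it restricts to a strongly continuous group in $\mathcal V$. For $u\in\mathcal V$ its derivative in $L^2$ at $s=0$ is $\frac i2Gu$, where $G=Z\cdot p+p\cdot Z$. Note that $\mathfrak g_Z[u]=\langle u,Gu\rangle$.

Since $\tau_s(\Sigma)=\Sigma$, the area formula gives
$$\|U_su\|_\Sigma^2=\int_\Sigma\big|(D\tau_{-s})^{-T}\nu\big|\,|u|^2dS,\qquad \big|(D\tau_{-s})^{-T}\nu\big|=1+s\,\nu\cdot DZ\,\nu+o(s)$$
uniformly on $\Sigma$. Changing variables in $\|\nabla U_su\|^2$ as well, we obtain
$$\mathfrak a(U_su,U_sv)=\mathfrak a(u,v)+\tfrac s2\,\mathfrak c_s(u,v),$$
where $\mathfrak c_s\to\mathfrak c_Z$ as $s\to0$, in the norm of bounded forms on $\mathcal V$. For $u\in\operatorname{Dom}A$ and $v=U_{-s}u$ this reads
$$\langle U_su-u,Au\rangle-\langle Au,U_{-s}u-u\rangle=\tfrac s2\,\mathfrak c_s(u,U_{-s}u).$$
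Dividing by $s$ and letting $s\to0$, we get $\mathfrak c_Z[u]=2\operatorname{Re}\langle Au,iGu\rangle$. The right-hand side vanishes on eigenfunctions, and along the evolution it equals $\frac d{dt}\mathfrak g_Z[u(t)]$. ∎

## 4. Local decay and the spectrum

Here and in the next section we put $\delta=(1-\gamma)/2$.

**Proposition 4.1.** *Every $\lambda>0$ which is not an eigenvalue of $A$ lies in a bounded open interval $I$ such that*
$$\int_{\mathbb R}\mathcal N\big(\langle x\rangle^{-1-\delta},e^{-itA}\psi\big)\,dt\leqslant C\|\psi\|^2\qquad\text{for all }\psi\in\operatorname{ran}\mathbf 1_I(A). \tag{4.1}$$

*Proof.* For $R\geqslant1$ put
$$w=\langle x/R\rangle^{-(1+\delta)/2},\qquad m=\langle x/R\rangle^{-1}\big(2-\langle x/R\rangle^{-\delta}\big),\qquad Z=mX .$$
The field $Z$ is bounded and tangent. With $y=x/R$, the symmetric matrix $D(mx)$ has eigenvalues
$$m\qquad\text{and}\qquad\langle y\rangle^{-3}\big(2-\langle y\rangle^{-\delta}\big)+\delta|y|^2\langle y\rangle^{-3-\delta},$$
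so $D(mx)\geqslant\delta w^2$. Uniformly in $R$ we also have
$$|\partial^\beta m|\leqslant C\langle x\rangle^{-|\beta|}\langle x/R\rangle^{-1}\leqslant C\langle x\rangle^{\delta-|\beta|}w^2 .$$
By (2.6), this gives $|D(mY)|+|D^2Z|\leqslant C\theta w^2$ with $\theta=\langle x\rangle^{-\delta}$.

Let $u\in\mathcal V$ and $v=wu$. Since $|\nabla w|\leqslant w/R$, we have $\mathcal N(\theta w^2,u)\leqslant3\mathcal N(\theta,v)$. Thus (3.2) yields
$$\mathfrak c_Z[u]\geqslant2\delta\,\mathcal E(w^2,u)-C_0\,\mathcal N(\theta,v), \tag{4.2}$$
with $C_0$ independent of $R$.

Fix $\varepsilon>0$ with $4C_0\varepsilon^2\leqslant\delta\lambda/4$. There is an open interval $J$, with $\lambda\in J\subset(\lambda/2,2\lambda)$, such that
$$\mathcal N(\theta,v')\leqslant\varepsilon^2\|v'\|^2\qquad\text{for all }v'\in\operatorname{ran}\mathbf 1_J(A).$$
Otherwise there would be unit vectors $v_k\in\operatorname{ran}\mathbf 1_{J_k}(A)$, with $J_k$ shrinking to $\{\lambda\}$ and $\mathcal N(\theta,v_k)>\varepsilon^2$. They would tend weakly to zero, because $\lambda$ is not an eigenvalue. This contradicts Lemma 3.1 iii).

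Choose $f\in C_c^\infty(J)$ with $0\leqslant f\leqslant1$ and $f=1$ on an open interval $I\ni\lambda$. If $u\in\operatorname{ran}\mathbf 1_I(A)$, then $u=f(A)w^{-1}v$. Since $|\nabla w^{-1}|\leqslant1/R$, Lemma 3.1 i) gives
$$v=f(A)v+\varrho,\qquad\varrho=w\,[f(A),w^{-1}]v,\qquad\|\varrho\|_{H^1}\leqslant C_fR^{-1}\|v\|.$$
Since $\mathfrak a[f(A)v]\geqslant\frac\lambda2\|f(A)v\|^2$, it follows that, with a larger $C_f$,
$$\mathcal N(\theta,v)^{1/2}\leqslant(\varepsilon+C_fR^{-1})\|v\|,$$
$$\mathcal E(w^2,u)^{1/2}\geqslant\mathfrak a[v]^{1/2}-R^{-1}\|v\|\geqslant\big(\sqrt{\lambda/2}-C_fR^{-1}\big)\|v\| .$$
Now fix $R$ so large that $\mathcal N(\theta,v)\leqslant4\varepsilon^2\|v\|^2$ and $\mathcal E(w^2,u)\geqslant\frac\lambda4\|v\|^2$. Then (4.2) gives
$$\mathfrak c_Z[u]\geqslant\delta\,\mathcal E(w^2,u)\geqslant c\,\mathcal N(w^2,u),\qquad c>0 .$$
We apply this to $u=e^{-itA}\psi$ and integrate in time. Since $Z$ is bounded, $|\mathfrak g_Z[u(t)]|\leqslant C\|\psi\|^2$, and Lemma 3.2 ii) yields (4.1). ∎

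**Theorem 4.2.** *The eigenvalues of $A$ are positive, have finite multiplicity, and can accumulate only at $0$ and $+\infty$. There are none if $\Sigma=\mathcal K$. Moreover $\sigma_{sc}(A)=\emptyset$.*

*Proof.* Since $\mathfrak a[u]=0$ forces $u=0$, all eigenvalues are positive. For an eigenfunction $u$, Lemma 3.2 i) and (2.6) give
$$0=\mathfrak c_X[u]\geqslant2\mathfrak a[u]-C\,\mathcal N(\langle x\rangle^{\gamma-1},u).$$
By Lemma 3.1 iii), this excludes an infinite orthonormal sequence of eigenfunctions with eigenvalues in a compact subset of $(0,+\infty)$. If $\Sigma=\mathcal K$, the field $x$ is tangent and $\mathfrak c_x[u]\geqslant2\mathfrak a[u]$, so there are no eigenfunctions.

Let $I$ and $\psi$ be as in (4.1), and let $g\in C_c^\infty$. Then $t\mapsto\langle g,e^{-itA}\psi\rangle$ is square integrable, so the complex spectral measure of the pair $(g,\psi)$ is absolutely continuous. By density of such $g$, we get $\psi\in\mathcal H_{ac}(A)$. The intervals $I$ cover $[0,+\infty)$ up to a countable set, so $\sigma_{sc}(A)=\emptyset$. ∎

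Let $\mathcal D$ be the set of vectors $f(A)g$, where $g\in C_c^\infty(\mathbb R^n)$, $f\in C_c^\infty(I)$ and $I$ is one of the intervals of Proposition 4.1. By a partition of unity, $\mathcal D$ spans a dense subspace of $\mathcal H_{ac}(A)$. Every $\psi\in\mathcal D$ has bounded energy and, by Lemma 3.1 i), satisfies $\langle x\rangle\psi\in L^2$.

## 5. A pseudo-conformal estimate

**Proposition 5.1.** *Let $\gamma<1/2$, $\psi\in\mathcal D$ and $u(t)=e^{-itA}\psi$. Then*
$$\Big\|\Big(p-\frac x{2t}\Big)u(t)\Big\|^2+\|u(t)\|_\Sigma^2\leqslant\frac Ct\qquad(t\geqslant1), \tag{5.1}$$
$$\int_1^\infty\Big\|\Big(p-\frac x{2t}\Big)u(t)\Big\|^2dt<+\infty. \tag{5.2}$$

*Proof.* Put $b=X/2t$, $\xi=p-b$ and $Q(t)=\|\xi u\|^2+\alpha\|u\|_\Sigma^2$. Expanding the square and using conservation of energy, we get
$$tQ=t\,\mathfrak a[\psi]-\tfrac12\,\mathfrak g_X[u]+\frac1{4t}\|Xu\|^2 .$$
By Lemmata 3.1 ii) and 3.2 ii), this function is locally absolutely continuous and
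$$\frac d{dt}(tQ)=\mathfrak a[u]-\tfrac12\,\mathfrak c_X[u]-\|bu\|^2+2\operatorname{Re}\langle bu,DX\,pu\rangle .$$
We insert $DX=1+DY$ and (3.2). The terms without $Y$ add up to $-\|\xi u\|^2$; in particular, their surface contributions cancel. Hence
$$\begin{aligned}\frac d{dt}(tQ)=&-\|\xi u\|^2-2\operatorname{Re}\langle\xi u,DY\,\xi u\rangle-\alpha\int_\Sigma(\nu\cdot DY\nu)\,|u|^2dS\\
&-\operatorname{Re}\int\bar u\,\nabla(\operatorname{div}Y)\cdot\nabla u\,dx-2\operatorname{Re}\langle\xi u,DY\,bu\rangle .\end{aligned}$$

By (2.6), the second and third terms have non-positive integrands for $|x|\geqslant r_0$. For $t\geqslant1$, their contribution from $|x|<r_0$ is at most $C\mathcal N(\langle x\rangle^{-1-\delta},u)$. The same bound holds for the fourth term, because $|\nabla\operatorname{div}Y|\leqslant C\langle x\rangle^{-1-2\delta}$.

For the last term we use $|DY\,b|\leqslant C\langle x\rangle^\gamma/t$. By Hölder's inequality and Lemma 3.1 ii), $\|\langle x\rangle^\gamma u\|\leqslant Ct^\gamma$. So this term is at most $\frac12\|\xi u\|^2+Ct^{2\gamma-2}$. Altogether,
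$$\frac d{dt}(tQ)+\frac12\|\xi u\|^2\leqslant Ct^{2\gamma-2}+C\,\mathcal N\big(\langle x\rangle^{-1-\delta},u\big).$$
The right-hand side is integrable on $[1,+\infty)$, by (4.1) and because $\gamma<1/2$. Since $Q\geqslant0$, it follows that $tQ$ is bounded and $\int_1^\infty\|\xi u\|^2dt<+\infty$.

Finally, $\|(p-x/2t)u-\xi u\|^2=\|Yu\|^2/4t^2\leqslant Ct^{2\gamma-2}$. This gives (5.1) and (5.2). ∎

## 6. Existence and asymptotic completeness of the wave operators

Both $A$ and $A_\varnothing$ commute with complex conjugation, so it suffices to consider $t\to+\infty$ in all the proofs below.

**Proposition 6.1.** *For every $\gamma<1$ the wave operators*
$$W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}e^{-itA_\varnothing}$$
*exist. They are isometries of $L^2(\mathbb R^n)$ into $\mathcal H_{ac}(A)$, and $\sigma(A)=\sigma_{ac}(A)=[0,+\infty)$.*

*Proof.* The set $C_c^\infty(\mathbb R^n\setminus\mathcal K)$ is dense in $L^2$. For $g$ in this set and large $t$, (2.4) shows that the support of $M_tg$ does not meet $\Sigma$. Then $AM_tg=-\Delta M_tg$, and (2.1) gives
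$$\Big\|\frac d{dt}\,e^{itA}M_tg\Big\|=\frac{\|\Delta g\|}{4t^2}.$$
Hence $e^{itA}M_tg$ converges, and $W_+$ exists by (2.2). The other claims follow from the intertwining property and from $A\geqslant0$. ∎

**Theorem 6.2.** *Let $n\geqslant2$ and $0<\alpha\leqslant+\infty$, and let $\Sigma$ be a $\gamma$-deformation of a cone, with $\gamma<1/2$. Then the wave operators are asymptotically complete:*
$$\operatorname{ran}W_+=\operatorname{ran}W_-=\mathcal H_{ac}(A_\Sigma)=\mathcal H_{pp}(A_\Sigma)^\perp .$$
*In particular the scattering operator $W_+^*W_-$ is unitary. If $\Sigma$ is a cone, then $W_\pm$ are unitary.*

*Proof.* By Theorem 4.2 and Proposition 6.1, it suffices to show that $\mathcal D\subset\operatorname{ran}W_+$. Let $\psi\in\mathcal D$, $u(t)=e^{-itA}\psi$ and $h(t)=M_t^{-1}u(t)$. We prove that $h(t)$ converges in $L^2$. If $\hat\psi_+$ denotes the limit, then (2.2) gives $\psi=W_+\psi_+$.

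By (2.1), Lemma 3.1 ii) and Proposition 5.1, for $t\geqslant1$ we have
$$\|h(t)\|=\|\psi\|,\qquad\|\,|y|h(t)\|\leqslant C,\qquad\|\nabla h(t)\|\leqslant Ct^{1/2}, \tag{6.1}$$
and
$$\eta(T):=\Big(\int_T^\infty\|\nabla h(t)\|^2\,\frac{dt}{t^2}\Big)^{1/2}\to0\qquad(T\to+\infty).$$

*Step 1: test functions supported away from the wall.* Put $\Gamma_T=\bigcup_{t\geqslant T}(2t)^{-1}\Sigma$. Let $g\in C_c^\infty$ have its support at positive distance from $\Gamma_T$. Then $AM_tg=-\Delta M_tg$ for $t\geqslant T$, and (2.1) gives
$$\frac d{dt}\langle g,h(t)\rangle=\frac d{dt}\langle M_tg,u(t)\rangle=-\frac i{4t^2}\langle\nabla g,\nabla h(t)\rangle .$$
By the Cauchy–Schwarz inequality in time,
$$|\langle g,h(t)-h(T)\rangle|\leqslant T^{-1/2}\,\eta(T)\,\|\nabla g\|\qquad(t\geqslant T). \tag{6.2}$$
By mollification, (6.2) extends to every $g\in H^1$ whose support is compact and at positive distance from $\Gamma_T$.

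*Step 2: $h(T)$ is close to such a test function.* Fix $N\geqslant1$ and put $L=T^{(1+2\gamma)/4}$, so that $T^\gamma=o(L)$ and $L=o(T^{1/2})$. Define
$$g(y)=\chi(|y|/N)\,\Big[1-\chi\big(2T\operatorname{dist}(y,\mathcal K)/L\big)\Big]\,h(T,y).$$
Below, $T$ is large depending on $N$, while the constants $C$ do not depend on $N$.

By (2.4), the points of $\Gamma_T$ with $|y|\leqslant3N$ satisfy $\operatorname{dist}(y,\mathcal K)\leqslant C(NT)^\gamma/T\leqslant L/4T$. On the support of $g$ we have $|y|\leqslant2N$ and $\operatorname{dist}(y,\mathcal K)\geqslant L/2T$. So (6.2) applies to $g$.

Consider the layer $E=\{|y|\leqslant2N,\ \operatorname{dist}(y,\mathcal K)\leqslant L/T\}$. By (2.4) again, the points of $2TE$ lie at distance less than $3L$ from $\Sigma$. Lemma 2.2 with $b=x/2T$, together with (5.1), gives
$$\int_E|h(T,y)|^2dy=\int_{2TE}|u(T,x)|^2dx\leqslant C\,\frac{L^2+L}T\leqslant C\,\frac{L^2}T .$$
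Combining this with (6.1), we obtain
$$\|h(T)-g\|\leqslant\frac CN+\frac{CL}{T^{1/2}},\qquad\|\nabla g\|\leqslant\|\nabla h(T)\|+C+C\,\frac TL\cdot\frac L{T^{1/2}}\leqslant CT^{1/2}. \tag{6.3}$$

*Step 3: conclusion.* The norm of $h$ is constant. Hence (6.2) and (6.3) give, for all $t\geqslant T$,
$$\begin{aligned}\|h(t)-h(T)\|^2&=2\operatorname{Re}\langle h(T),h(T)-h(t)\rangle\\
&\leqslant4\|\psi\|\,\|h(T)-g\|+2\,|\langle g,h(t)-h(T)\rangle|\\
&\leqslant C\big(N^{-1}+LT^{-1/2}+\eta(T)\big).\end{aligned}$$
Letting $T\to+\infty$ and then $N\to+\infty$, we see that $h(t)$ satisfies the Cauchy criterion. ∎

For the graphs of Remark 2.1 we write $A_F=A_{\pi_F}$, as in [4].

**Corollary 6.3.** *Let $F$ be as in Remark 2.1, with $F_\infty=0$. Then the wave operators $W_\pm(A_F,A_0)$ exist and have the same ranges as $W_\pm(A_F,A_\varnothing)$. They are asymptotically complete if $\gamma<1/2$.*

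*Proof.* A hyperplane is a cone, so $W_\pm(A_0,A_\varnothing)$ are unitary by Theorem 6.2. The chain rule gives $W_\pm(A_F,A_0)=W_\pm(A_F,A_\varnothing)\,W_\pm(A_0,A_\varnothing)^*$. ∎

For $n=3$, $\alpha<+\infty$ and compactly supported $F$, this is [4, Th. 6.1].

## 7. Whispering gallery channels

In this section $1/2<\gamma<1$, and $F$ is a Lipschitz function equal to $|x_\parallel|^\gamma$ for $|x_\parallel|\geqslant1$. We take $\Sigma=\pi_F$, which is a $\gamma$-deformation of the hyperplane $\pi_0$. Put
$$q=\frac{2-\gamma}3\in\Big(\frac13,\frac12\Big).$$

Let $r=|x_\parallel|$ and consider the curve $x^1=r^\gamma$, $r\geqslant1$, in the $(r,x^1)$-plane. Let $s$ be its arc length, and let $\kappa(s)>0$ be its curvature, extended to a smooth positive function on $[0,+\infty)$. For large $s$,
$$\kappa(s)\asymp s^{-3q},\qquad|\kappa^{(m)}(s)|\leqslant C_m\,s^{-3q-m}. \tag{7.1}$$
Let $\rho$ be the normal coordinate, positive below the curve. On the convex set $\{s>s_0,\ |\rho|<s^{2/3}\}$ with $s_0$ large, the differential of $(s,\rho)\mapsto(r,x^1)$ is close to a constant orthogonal matrix. So $(s,\rho)$ are coordinates there, and the metric is $(1-\kappa\rho)^2ds^2+d\rho^2$.

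A wave with momentum $k>0$ along the curve is located at $s=2kt$ and feels the transverse potential $2k^2\kappa\rho$. The length scale of this potential is
$$\ell=\ell(t,k)=\big(2k^2\kappa(2kt)\big)^{-1/3}\asymp t^q .$$
Let $-\mu_j$, $j\geqslant1$, be the zeros of the Airy function. Put
$$\Psi_j(z)=\frac{\operatorname{Ai}(z-\mu_j)}{\operatorname{Ai}'(-\mu_j)}\quad(z>0),\qquad\Psi_j(z)=0\quad(z\leqslant0).$$
These functions are orthonormal in $L^2(\mathbb R)$, and they decay faster than any power together with their derivatives. They satisfy
$$\Psi_j(0)=0,\qquad\Psi_j'(0^+)=1,\qquad-\Psi_j''+z\Psi_j=\mu_j\Psi_j\quad(z\neq0).$$

For $g\in C_c^\infty(0,+\infty)$ and large $t$ we define, with $\dot\ell=\partial_t\ell$,
$$\omega(t,k,\rho)=g(k)\,e^{i\Theta}\,\ell^{-1/2}\Big[\Psi_j(\rho/\ell)+\frac{\chi(\rho/\ell)}{\alpha\ell}\Big]\chi(\rho/\sqrt t), \tag{7.2}$$
$$\Theta=\frac{\dot\ell}{4\ell}\,\rho^2-\mu_j\int_0^t\frac{dt'}{\ell(t',k)^2},$$
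and
$$u_{j,g}(t,x)=|\mathbb S^{n-2}|^{-1/2}\,r^{1-n/2}\,(2t)^{-1/2}e^{is^2/4t}\,\omega(t,s/2t,\rho). \tag{7.3}$$
The second term in the bracket is absent if $\alpha=+\infty$. It describes the part of the wave which penetrates the wall.

**Lemma 7.1.** *For large $t$, the function $u_{j,g}(t)$ belongs to $\operatorname{Dom}A$ and is continuously differentiable in $L^2$. Moreover*
$$\|(i\partial_t-A)u_{j,g}(t)\|\leqslant C\big(t^{-3q}+t^{2q-2}\big), \tag{7.4}$$
*and, as $t\to+\infty$,*
$$\|i\partial_tu_{j,g}(t)-u_{j,k^2g}(t)\|\to0,\qquad\langle u_{j,g}(t),u_{j',g'}(t)\rangle\to\delta_{jj'}\langle g,g'\rangle. \tag{7.5}$$

The proof is given in Appendix A. The first term in (7.4) is integrable because $\gamma<1$, and the second because $\gamma>1/2$.

**Theorem 7.2.** *Let $n\geqslant2$, $0<\alpha\leqslant+\infty$ and $1/2<\gamma<1$, and let $F$ be as above. For every $j\geqslant1$ the limit*
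$$\Omega_jg=\lim_{t\to+\infty}e^{itA_F}u_{j,g}(t)$$
*exists and extends to an isometry $\Omega_j:L^2(0,+\infty)\to\mathcal H_{ac}(A_F)$, which intertwines multiplication by $k^2$ with $A_F$. The ranges of the $\Omega_j$ are mutually orthogonal, and they are orthogonal to $\operatorname{ran}W_+$.*

*Consequently, the restriction of $A_F$ to $\mathcal H_{ac}(A_F)\ominus\operatorname{ran}W_\pm$ has spectrum $[0,+\infty)$ with infinite multiplicity. Neither $W_\pm(A_F,A_\varnothing)$ nor $W_\pm(A_F,A_0)$ is complete.*

*Proof.* By (7.4), the derivative of $e^{itA}u_{j,g}(t)$ is integrable in norm, so the limit exists. By (7.5), the $\Omega_j$ are isometric and their ranges are mutually orthogonal.

By (7.4) and (7.5), $Ae^{itA}u_{j,g}(t)\to\Omega_j(k^2g)$. Since $A$ is closed, $A\Omega_jg=\Omega_j(k^2g)$. The space $C_c^\infty(0,+\infty)$ is a core for multiplication by $k^2$. Hence $\Omega_j$ intertwines the two resolvents, and its range lies in $\mathcal H_{ac}(A)$.

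Let $\hat\psi\in C_c^\infty(\mathbb R^n\setminus\pi_0)$. Then $M_t\hat\psi$ is supported in $|x^1|\geqslant ct$, whereas $u_{j,g}(t)$ is supported in $|x^1|\leqslant Ct^\gamma$. By (2.2),
$$\langle W_+\psi,\Omega_jg\rangle=\lim_{t\to+\infty}\langle M_t\hat\psi,u_{j,g}(t)\rangle=0 .$$
Such $\psi$ are dense, so $\operatorname{ran}\Omega_j\perp\operatorname{ran}W_+$. Complex conjugation gives the statement for $W_-$, and Corollary 6.3 gives the one for the couple $(A_F,A_0)$. ∎

## Appendix A. Estimates for the whispering gallery waves

*Proof of Lemma 7.1.* The function $u_{j,g}(t)$ is continuous and compactly supported, and it is smooth up to $\Sigma$ from either side. For finite $\alpha$, (7.2) gives
$$\partial_\rho\omega|_{\rho=0^+}-\partial_\rho\omega|_{\rho=0^-}=g\,e^{i\Theta}\ell^{-3/2}=\alpha\,\omega|_{\rho=0}.$$
For $\alpha=+\infty$ we have $\omega|_{\rho=0}=0$. The remaining factors in (7.3) are smooth across $\Sigma$. By Green's formula, $u_{j,g}(t)\in\operatorname{Dom}A$, and $A$ acts on it as $-\Delta$ off $\Sigma$. The set $\{\rho=0\}$ does not move, so $u_{j,g}$ is continuously differentiable in $L^2$. All derivatives below are taken for $\rho\neq0$.

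Put $z=\rho/\ell$ and $J=1-\kappa\rho$. On the support, $k$ stays in a compact subset of $(0,+\infty)$, we have $r\asymp s\asymp t$, and $J\to1$ uniformly. Also,
$$\|u_{j,g}(t)\|^2=\iint|\omega|^2J\,dk\,d\rho ,$$
and likewise for inner products. The term $\rho^2\dot\ell/4\ell$ in $\Theta$ does not depend on $j$, and the rest of $\Theta$ does not depend on $\rho$. So the second limit in (7.5) follows from the orthonormality of the $\Psi_j$.

From now on norms are taken in $L^2(dk\,d\rho)$. The factor $\chi(\rho/\sqrt t)$ differs from $1$ only where $|z|\geqslant ct^{1/2-q}$. Its derivatives therefore produce errors smaller than any power of $t$, and we omit them.

By (7.1), $|\partial_t^l\partial_k^m\ell|\leqslant Ct^{q-l}$, and hence $|\partial_k^m\Theta|\leqslant C(t^{1-2q}+t^{2q-1}z^2)$. Since $q<1/2$, it follows that, for every $N$ and for $m=0,1,2$,
$$\|\langle z\rangle^N(t^{-1}\partial_k)^m\omega\|\leqslant Ct^{-2qm},\qquad\|\partial_\rho\omega\|\leqslant Ct^{-q},\qquad\|\partial_t\omega\|\leqslant Ct^{-2q}. \tag{A.1}$$

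Conjugation by the factor $(2t)^{-1/2}e^{is^2/4t}$, followed by the substitution $k=s/2t$, transforms
$$\partial_s\ \mapsto\ P:=ik+\frac1{2t}\partial_k,\qquad i\partial_t\ \mapsto\ k^2+i\partial_t-\frac{ik}t\partial_k-\frac i{2t},$$
$$i\partial_t+\partial_s^2\ \mapsto\ i\partial_t+\frac1{4t^2}\partial_k^2 .$$
The second rule and (A.1) give the first limit in (7.5).

After removing the factor $r^{1-n/2}$, the Laplacian becomes
$$J^{-2}\partial_s^2+\kappa'\rho J^{-3}\partial_s+\partial_\rho^2-\kappa J^{-1}\partial_\rho-\frac{(n-2)(n-4)}{4r^2}.$$
Since $2k^2\kappa=\ell^{-3}$, the function $(i\partial_t-A)u_{j,g}$ corresponds to
$$(i\partial_t+\partial_\rho^2-\ell^{-3}\rho)\,\omega+\mathcal R\omega,$$
where
$$\mathcal R=\frac1{4t^2}\partial_k^2+2\kappa\rho\,(P^2+k^2)+(J^{-2}-1-2\kappa\rho)P^2+\kappa'\rho J^{-3}P-\kappa J^{-1}\partial_\rho-\frac{(n-2)(n-4)}{4r^2}.$$
On the support we have
$$\kappa\leqslant Ct^{-3q},\qquad|\kappa\rho|\leqslant Ct^{-2q}|z|,\qquad|\kappa'\rho|\leqslant Ct^{-1-2q}|z|,$$
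and $|J^{-2}-1-2\kappa\rho|\leqslant C\kappa^2\rho^2$. Moreover
$$P^2+k^2=\frac{ik}t\partial_k+\frac i{2t}+\frac1{4t^2}\partial_k^2 .$$
By (A.1), each of the six terms of $\mathcal R\omega$ has norm $O(t^{-4q})$.

It remains to estimate the principal part. For any profile $\Psi(t,z)$, direct differentiation gives
$$\begin{aligned}&(i\partial_t+\partial_\rho^2-\ell^{-3}\rho)\big[e^{i\Theta}\ell^{-1/2}\Psi(t,\rho/\ell)\big]\\
&\qquad=e^{i\Theta}\ell^{-1/2}\Big[\ell^{-2}\big(\partial_z^2-z+\mu_j\big)\Psi-\tfrac14\,\ell\,\ddot\ell\,z^2\Psi+i\partial_t\Psi\Big].\end{aligned}$$
Here the quadratic part of $\Theta$ has cancelled the terms of order $\dot\ell/\ell\asymp1/t$, which would not be integrable.

We take $\Psi=\Psi_j+\chi/(\alpha\ell)$. The operator $\partial_z^2-z+\mu_j$ annihilates $\Psi_j$ for $z\neq0$, so the first term in the bracket is $O(\ell^{-3})=O(t^{-3q})$ in $L^2(dz)$. The second is $O(t^{2q-2})$. The third is $O(t^{-1-q})$, hence $O(t^{-3q})$. Together with the bound on $\mathcal R\omega$, this proves (7.4). ∎

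## References

[1] V. M. Babič, V. S. Buldyrev, *Short-Wavelength Diffraction Theory*, Springer, 1991.

[2] J. Behrndt, P. Exner, V. Lotoreichik, Schrödinger operators with δ-interactions supported on conical surfaces, *J. Phys. A* 47 (2014), 355202.

[3] A. Black, T. Malinovitch, Scattering for Schrödinger operators with potentials concentrated near a subspace, *Trans. Amer. Math. Soc.* 376 (2023).

[4] C. Cacciapuoti, D. Fermi, A. Posilicano, Scattering from local deformations of a semitransparent plane, *J. Math. Anal. Appl.* 473 (2019), 215–257; corrected version: arXiv:1807.07916.

[5] P. Constantin, Scattering for Schrödinger operators in a class of domains with non-compact boundaries, *J. Funct. Anal.* 44 (1981), 87–119.

[6] E. B. Davies, *Spectral Theory and Differential Operators*, Cambridge University Press, 1995.

[7] E. B. Davies, B. Simon, Scattering theory for systems with different spatial asymptotics on the left and right, *Comm. Math. Phys.* 63 (1978), 277–301.

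[8] J. Dittrich, Scattering of particles bounded to an infinite planar curve, arXiv:1912.03958.

[9] P. Exner, S. Kondej, Scattering by local deformations of a straight leaky wire, *J. Phys. A* 38 (2005), 4865–4874.

[10] J. Galkowski, Distribution of resonances in scattering by thin barriers, *Mem. Amer. Math. Soc.* 259 (2019).

[11] J. Ginibre, G. Velo, On a class of nonlinear Schrödinger equations. II. Scattering theory, general case, *J. Funct. Anal.* 32 (1979), 33–71.

[12] E. M. Il'in, Scattering by unbounded obstacles for elliptic operators of second order, *Proc. Steklov Inst. Math.* 179 (1989).

[13] R. Lavine, Commutators and scattering theory. I. Repulsive interactions, *Comm. Math. Phys.* 20 (1971), 301–323.

[14] A. Mantile, A. Posilicano, Asymptotic completeness and S-matrix for singular perturbations, *J. Math. Pures Appl.* 130 (2019), 36–67.

[15] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

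[16] E. Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, *Comm. Math. Phys.* 78 (1981), 391–408.

[17] T. Ourmières-Bonafos, K. Pankrashkin, Discrete spectrum of interactions concentrated near conical surfaces, *Appl. Anal.* 97 (2018).

[18] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974 (for the properties of the Airy function used in Section 7).

[19] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[20] Y. Tsutsumi, K. Yajima, The asymptotic behavior of nonlinear Schrödinger equations, *Bull. Amer. Math. Soc.* 11 (1984), 186–188.

[21] M. Watanabe, Scattering theory for bulk and surface waves in an impedance half-space, II: local perturbations, the scattering matrix and an inverse problem, arXiv:2610.30575.

[22] D. Yafaev, New channels of scattering for three-body quantum systems with long-range potentials, *Duke Math. J.* 82 (1996), 553–584.

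[23] D. Yafaev, *Scattering Theory: Some Old and New Problems*, Lecture Notes in Math. 1735, Springer, 2000.
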